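# Exact Zero-Error Rate Regions for Function Computation through a Bidirectional Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nodes hold correlated sources $X$ and $Y$, and both must compute $f(X,Y)$ by way of a broadcasting relay. Ravi and Dey gave a multiletter expression for the zero-error rate region, and evaluated it for component-wise one-to-one functions when $p_{XY}$ has full support. We give a single-letter formula for every function under full support. More generally, in each of the two zero-error models, we find a combinatorial condition on $f$ and the support that is necessary and sufficient for the formula to hold for all distributions with that support. For $\epsilon$-error computation, we confirm the suspicion of Ravi and Dey that the cutset bound is loose: it can underestimate the broadcast rate by an unbounded factor. We also enlarge their inner bound with a code in which the relay never learns the order of the source blocks.

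## I. Introduction

When the users of a network want only a function of their data, communication can often be saved by computing along the way [2], [3]. We study this question for the bidirectional relay network of Ravi and Dey [1]. Nodes A and B observe $X$ and $Y$ and send messages to a relay C at rates $R_A$ and $R_B$. The relay broadcasts at rate $R_C$, after which both A and B must output $Z=f(X,Y)$.

Ravi and Dey showed that a relay knowing both sources needs rate
$$R_C^*=\max\{H(Z|X),H(Z|Y)\},$$
even with zero error [1, Theorem 1]. From this they obtained the zero-error region for component-wise one-to-one functions under full support [1, Corollary 1]. For other functions they gave a multiletter expression and an inner bound [1, Theorems 2, 3]. For $\epsilon$-error they gave an inner bound and a cutset bound, and left the tightness of the latter open [1, Theorem 5, Lemma 1, Remark 1].

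Zero-error problems come in two versions, with restricted or unrestricted inputs [4]. With restricted inputs, even the point-to-point rate is the complementary graph entropy [5], for which no single-letter formula is known. Shayevitz [6] gave bounds for a one-way relay with unrestricted inputs. Charpenay, Le Treust and Roumy [7] solved a single-link problem with restricted inputs when any two source letters share a side information letter, and our converse uses their observation that the confusability graph is then an OR product. Our formula has the form of the helper region of Wyner [8] and Ahlswede and Körner [9], and we use their choice of auxiliary variable.

Our $\epsilon$-error converse concerns the choice between forwarding and recompressing at a relay, which also arises in cascade source coding [10]. Our $\epsilon$-error code combines the compression of multisets [11] with database alignment [12], [13]. As in [2], the relay computes without decoding the sources, but no algebraic structure is required here.

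### A. Contributions and organization of the paper

- Theorem 1 gives a single-letter zero-error region and determines exactly when it is valid, for both restricted and unrestricted inputs. It covers every function under full support (Corollary 1).
- Theorem 2 determines a face of the $\epsilon$-error region for a small example, and shows that the cutset bound is loose.
- Theorem 3 lowers the uplink sum rate needed to reach $R_C^*$ with $\epsilon$-error. If only the symbol error rate must vanish, it gives the exact region for a class of problems.

We do not determine the zero-error region when the conditions of Theorem 1 fail, or the $\epsilon$-error region in general.

Section II contains the definitions and Section III the results. Sections IV and V contain the proofs, and Section VI concludes.

## II. Problem formulation and preliminaries

The pairs $(X_i,Y_i)$ are i.i.d. on a finite set $\mathcal X\times\mathcal Y$, with positive marginals and support $S$. Put $Z_i=f(X_i,Y_i)$. Logarithms are binary, and $h$ is the binary entropy function. Typicality means robust typicality. We use the covering, joint typicality, conditional typicality and support lemmas from [14].

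A code of length $n$ has messages $M_A=\phi_A(X^n)$, $M_B=\phi_B(Y^n)$ and $M_C=\phi_C(M_A,M_B)$. Node A estimates $Z^n$ from $(X^n,M_C)$, and node B from $(Y^n,M_C)$. Each rate region below is the closed convex hull of the achievable triples $(R_A,R_B,R_C)$.

### A. Zero-error function computation

The messages are prefix-free, and rates are expected lengths divided by $n$. For the *zero-error region* $\mathcal R_{(0)}$, both estimates must be correct on $S^n$. For the *unrestricted input region* $\mathcal R_{(u)}$, on every input $(x^n,y^n)$ both estimates must be correct at each position $i$ with $(x_i,y_i)\in S$.

### B. $\epsilon$-error function computation

The messages have fixed length. For the region $\mathcal R_{(\epsilon)}$, the probability that either estimate differs from $Z^n$ must vanish. We write $\mathcal R_{(s)}$ for the region under the weaker requirement that the expected fraction of wrong symbols vanishes.

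### C. Graph theoretic definitions

The *row* of $x$ is the function $f(x,\cdot)$ on $N(x)=\{y:(x,y)\in S\}$. Columns are defined symmetrically. In the confusability graph $G_X$, letters $x,x'$ are adjacent if $f(x,y)\ne f(x',y)$ for some $y\in N(x)\cap N(x')$. The graph $G_Y$ is defined symmetrically.

Regard $S$ as a bipartite graph, and let $K$ be the connected component containing $(X,Y)$. Both A and B know $K$. The word *component* always refers to this bipartite graph.

**Definition 1.** A finite random variable $U_1$ with $U_1-X-Y$ is *admissible* if $\{x:p(x,u)>0\}$ is independent in $G_X$ for every $u$. Admissibility of $U_2$, with $U_2-Y-X$, is defined using $G_Y$.

The conditional graph entropy $H_{G_X}(X|Y)$ is the minimum of $I(X;U_1|Y)$ over admissible $U_1$ [3]. The cutset bound of [1] is
$$R_A\ge H_{G_X}(X|Y),\qquad R_B\ge H_{G_Y}(Y|X),\qquad R_C\ge R_C^*.\tag{1}$$

**Definition 2.** Points $(x,y),(x',y')\in S$ form a *split pair* if $(x,y'),(x',y)\notin S$ and $f(x,y)\neq f(x',y')$. We consider two conditions on $(S,f)$.

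- $(\mathrm C_u)$: For every split pair, $x,x'$ are adjacent in $G_X$ and $y,y'$ are adjacent in $G_Y$.
- $(\mathrm C_0)$: If $x,x'$ lie in one component and are nonadjacent in $G_X$, then either $N(x)=N(x')$, or both rows are constant with the same value. The same holds for columns.

## III. Results

### A. Results for zero-error computation

Let $J$ be either a constant or $K$. Define $\mathcal R^*(J)$ as the set of triples satisfying
$$
\begin{aligned}
R_A&\ge I(X;U_1|J),\qquad R_B\ge I(Y;U_2|J),\\
R_C&\ge\max\{H(Z|U_1,J),\,H(Z|U_2,J)\}
\end{aligned}\tag{2}
$$
for some admissible $U_1,U_2$. We write $\mathcal R^*$ when $J$ is constant.

Time sharing can be absorbed into $U_1$ and $U_2$, so this set is convex. By the support lemma it suffices to take $|\mathcal U_1|\le|\mathcal X|+1$ and $|\mathcal U_2|\le|\mathcal Y|+1$. That reduction keeps a subset of the conditional distributions $p(x|u)$, so it preserves admissibility. The set is therefore also closed.

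**Theorem 1 (zero-error region).** Fix $S$ and $f$.

(a) $\mathcal R_{(u)}=\mathcal R^*$ for every $p_{XY}$ with support $S$ if and only if $(\mathrm C_u)$ holds.

(b) $\mathcal R_{(0)}=\mathcal R^*(K)$ for every $p_{XY}$ with support $S$ if and only if $(\mathrm C_0)$ holds.

**Corollary 1.**

(a) If $S=\mathcal X\times\mathcal Y$, then $\mathcal R_{(0)}=\mathcal R_{(u)}=\mathcal R^*$ for every $f$.

(b) $(\mathrm C_u)$ holds for every $f$ if and only if the sets $N(x)$ are totally ordered by inclusion.

(c) $(\mathrm C_0)$ holds for every $f$ if and only if each component of $S$ is a complete bipartite graph.

Under full support, $U_1$ is admissible exactly when it determines the row of $X$. For a component-wise one-to-one function this forces $U_1$ to determine $X$ and $U_2$ to determine $Y$, and (2) reduces to [1, Corollary 1]. For other functions the three rates can trade off against one another.

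**Example 1.** Let $(X,Y)$ be doubly symmetric binary with crossover probability $0<p<1/2$, and let $Z=Y$. By Mrs. Gerber's lemma [14], the zero-error region for $0\le R_A\le1$ is
$$R_B\ge1,\qquad R_C\ge h\big(p*h^{-1}(1-R_A)\big),$$
where $*$ is binary convolution. Although $f$ does not depend on $X$, the broadcast rate reaches $R_C^*=h(p)$ only when A sends all of $X$.

### B. Results for $\epsilon$-error computation

Fix $0<\sigma<1$ and put $\bar\sigma=1-\sigma$. Let $Y$ be a uniform bit, and let $Q$ and $D$ be Bernoulli$(\sigma)$, all independent. Define
$$V=\begin{cases}Y,&D=1\\ ?,&D=0,\end{cases}\qquad X=(Q,V),\qquad Z=\begin{cases}Y,&Q=1\\ ?,&Q=0.\end{cases}\tag{3}$$
Thus A sees one random subset of B's bits and asks for another.

Here $G_Y$ is complete, $Q$ is admissible, $H(Z|Y)=h(\sigma)$ and $H(Z|X)=\sigma\bar\sigma<h(\sigma)$. So (1) reads $R_A\ge h(\sigma)$, $R_B\ge\bar\sigma$, $R_C\ge h(\sigma)$.

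**Theorem 2 (the cutset bound is loose).** For the problem (3), $(h(\sigma),R_B,R_C)\in\mathcal R_{(\epsilon)}$ if and only if
$$R_B\ge\bar\sigma,\qquad R_C\ge h(\sigma),\qquad \bar\sigma R_B+\sigma R_C\ge\bar\sigma.\tag{4}$$

At the least uplink rates, (4) requires $R_C\ge1-\sigma$, whereas (1) allows $R_C=h(\sigma)$. The former is larger for $\sigma\le1/5$, and the ratio tends to infinity as $\sigma\to0$.

**Remark 1.** The bound is also loose under full support. Fix $\sigma\le1/5$, and replace $V$ by a uniformly random symbol with probability $\gamma$. Node A could simulate this noise, so the region does not grow. The corner of (1) moves continuously with $\gamma$, so it remains unachievable for small $\gamma>0$.

We now return to general sources. Let $\Lambda$ be the matrix with entries $\sqrt{p(x,y)}$, and put
$$\rho_0=-\tfrac12\log\operatorname{tr}\big((\Lambda\Lambda^{\mathsf T})^2\big),\qquad \theta=\max\{I(X;Z),I(Y;Z)\}.$$
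The number $2\rho_0$ is the cycle mutual information of [12]. It is positive exactly when $X$ and $Y$ are dependent. Let $\mathcal D(\rho)$ be the set of triples with
$$R_A\ge H(X|Y),\quad R_B\ge H(Y|X),\quad R_A+R_B\ge H(X,Y)-\rho,\quad R_C\ge R_C^*.$$

**Theorem 3 (inner bound).** For every $p_{XY}$ and $f$:

(a) $\mathcal D(\min\{\theta,\rho_0\})\subseteq\mathcal R_{(\epsilon)}$.

(b) $\mathcal D(\min\{\theta,I(X;Y)\})\subseteq\mathcal R_{(s)}$. If $G_X$ and $G_Y$ are complete and $\theta\ge I(X;Y)$, then $\mathcal R_{(s)}$ is exactly the cutset region (1).

Suppose that both graphs are complete and $R_C^*<\max\{H(X|Y),H(Y|X)\}$. The inner bound of [1, Theorem 5] then requires $R_A+R_B\ge H(X,Y)$ at $R_C=R_C^*$. Part (a) improves on it strictly whenever $X,Y$ are dependent and $\theta>0$.

**Example 2.** Take $Z=XY$ for the sources of Example 1, a problem also considered in [1]. Then $R_C^*=h(p)/2$, and
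$$\theta-I(X;Y)=h\big(\tfrac{1-p}2\big)-1+\tfrac12h(p)\ge p-p^2>0.$$
Hence $\mathcal R_{(s)}=\{R_A,R_B\ge h(p),\ R_C\ge h(p)/2\}$. For block error, $\rho_0=-\frac12\log(\frac12+2p(1-p))$. At $p=0.1$ and $R_C=R_C^*$, part (a) lowers the sum rate given by [1] from about $1.469$ to $1.191$.

## IV. Zero-error computation: Proofs of Theorem 1 and Corollary 1

We begin with three lemmas.

**Lemma 1.** Let $I$ be independent in $G_X$, and let $T\subseteq\mathcal Y$. Suppose that $f$ is constant on $(\{x\}\times T)\cap S$ for each $x\in I$, and that $I\times T$ contains no split pair. Then $f$ is constant on $(I\times T)\cap S$.

*Proof.* Suppose that $(x,y)$ and $(x',y')$ in this set have different values. If $(x,y')\in S$, then $f(x,y)=f(x,y')$ by hypothesis and $f(x,y')=f(x',y')$ by independence of $I$, a contradiction. So $(x,y')\notin S$, and likewise $(x',y)\notin S$. The two points form a split pair, which is excluded. ∎

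Under $(\mathrm C_u)$, the hypothesis on split pairs holds for every independent $I$. Under $(\mathrm C_0)$, it holds for every independent $I$ inside one component. The other hypothesis holds whenever $T$ is independent in $G_Y$.

The next lemma is the argument of [1, Theorem 1], stated for all inputs.

**Lemma 2.** Let $(P_1,P_2)$ be a finite random pair, let $g$ be defined on the whole product alphabet, and put $W=g(P_1,P_2)$. For $\delta>0$ and large $m$, there is a prefix-free encoding of $m$ i.i.d. pairs with expected length at most
$$m\big(\max\{H(W|P_1),H(W|P_2)\}+\delta\big),$$
from which a receiver knowing either $P_1^m$ or $P_2^m$ recovers $W^m$ on every input.

*Proof.* Fix a Slepian–Wolf binning of $W^m$, at rate $\delta/2$ above the maximum, for which both decoders have vanishing error probability. The encoder runs both decoders. If both succeed it sends the bin index, and otherwise it sends $W^m$ uncoded. One flag bit distinguishes the cases. The second case contributes $o(m)$ to the expected length. ∎

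**Lemma 3.** Let $U_1$ be admissible and $\delta>0$. For large $r$ there is a map $\alpha$ on $\mathcal X^r$ with
$$H(\alpha(X^r))\le r(I(X;U_1)+\delta),\qquad H(Z^r|\alpha(X^r))\le r(H(Z|U_1)+\delta),$$
such that the $i$th letters of the words in any fiber of $\alpha$ form an independent set of $G_X$, for each $i$.

*Proof.* By the covering lemma there is a codebook of rate $I(X;U_1)+\delta/2$ that contains a word jointly typical with $X^r$ with probability $1-o(1)$. Let $\alpha(x^r)$ be the index of such a word if one exists, and let it be $x^r$ itself otherwise. This gives the first bound.

By conditional typicality, $Z^r$ is jointly typical with the chosen word with probability $1-o(1)$. For a small enough typicality parameter, this gives the second bound. Finally, a jointly typical pair contains no letter pair of probability zero, so admissibility gives the last assertion. ∎

### A. Achievability

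*Part (a).* Assume $(\mathrm C_u)$. Take $\alpha$ from Lemma 3, and the corresponding map $\beta$ for $U_2$. Given $\alpha(x^r)$ and $\beta(y^r)$, the relay knows independent sets $I_i\ni x_i$ and $T_i\ni y_i$. By Lemma 1, $f$ has a single value on $(I_i\times T_i)\cap S$. Let $g(\alpha,\beta)$ list these values, with an arbitrary entry when the set is empty. On every input, $g$ equals $f(x_i,y_i)$ at each position where $(x_i,y_i)\in S$.

Nodes A and B send $m$ copies of $\alpha$ and $\beta$ using prefix-free entropy codes. The relay applies Lemma 2 with $P_1=\alpha(X^r)$ and $P_2=\beta(Y^r)$. As $m\to\infty$ and $\delta\to0$, this achieves (2).

*Part (b).* Assume $(\mathrm C_0)$. For each component $k$, apply Lemma 3 to the source conditioned on $K=k$, obtaining $\alpha_k$ and $\beta_k$. Lemma 1 again shows that these determine the function values.

Fix a large integer $b$. A *frame* consists of $\lfloor b\,p_K(k)\rfloor$ blocks of length $r$ from each component $k$. Let $n=\lceil(1+\delta)mbr\rceil$. Both nodes know $K^n$, so they can fill $m$ frames with the same positions, taking the earliest positions in each component. The remaining symbols, a fraction at most $\delta+|\mathcal K|/b+o(1)$, are exchanged uncoded through the relay. If some component occurs too rarely, they set a flag and exchange everything uncoded. This has vanishing probability as $m\to\infty$.

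Given $K^n$, the frames are i.i.d. and their blocks are independent. Apply the scheme of part (a) with a frame in place of a block. All entropies add over the blocks of a frame, so we obtain (2) with $J=K$ as $b\to\infty$ and $\delta\to0$.

### B. Converse

Consider a valid code of length $n$. We first show that
$$H(Z^n|M_A,M_C,L)=0\tag{5}$$
for suitable side information $L$.

*Part (a).* Let $L$ be constant and put $\bar X=X$. Fix message values $m_A,m_C$ and a position $i$. Let $I$ be the set of $i$th letters of the words $x^n$ with $\phi_A(x^n)=m_A$. Let $T$ be the set of $i$th letters of the words $y^n$ with $\phi_C(m_A,\phi_B(y^n))=m_C$.

The set $I$ is independent. Otherwise, choose $y^n$ whose $i$th letter witnesses an edge. Node B would have the same observations on two inputs that require different outputs at position $i$.

Similarly, $f$ is constant on $(\{x\}\times T)\cap S$ for each $x\in I$, since A has the same observations on all the corresponding inputs with a fixed $x^n$. Lemma 1 now shows that $(m_A,m_C)$ determines $Z_i$. This proves (5).

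*Part (b).* Group the letters having constant rows into *flat classes*, one for each component and function value. By $(\mathrm C_0)$, two nonadjacent letters in one component either lie in the same flat class or have identical rows.

Let $\bar X$ be the flat class of $X$ if there is one, and let $\bar X=X$ otherwise. For each flat class $c$, let $\Xi(c)=X$ if $X\in c$, and otherwise draw $\Xi(c)$ independently from the law of $X$ conditioned on $c$. Then:

- $\Xi$ is independent of $\bar X$;
- $(\bar X,\Xi)$ determines $X$;
- $Z-\bar X-\Xi$ is a Markov chain, because $Z$ is constant on a flat class.

Make this construction independently at each position, and put $L=(\Xi^n,K^n)$.

Let $x^n$ and $x'^n$ be possible under the same value of $(M_A,L)$. At each position their letters lie in one component, and letters in the same flat class coincide. So $x_i$ and $x_i'$ are either adjacent or have identical rows. In both cases they have a common neighbor in $S$.

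If they were adjacent at some position, we could choose $y^n$ compatible with both words and witnessing that edge, and B would err. Hence
$$x_i\text{ and }x_i'\text{ have identical rows for every }i.\tag{6}$$

Now suppose that $(x^n,y^n)$ and $(x'^n,y'^n)$ are possible under the same value of $(M_A,M_C,L)$. By (6), $(x^n,y'^n)$ lies in $S^n$ and has the same function values as $(x'^n,y'^n)$. It also produces the same messages. Node A cannot distinguish it from $(x^n,y^n)$, so all three inputs have the same function values. This proves (5).

*Single-letterization.* In either case put $W_i=(M_A,L,\bar X^{i-1})$, which determines $J_i$. The expected length of a prefix-free message is at least its entropy. Therefore
$$nR_A\ge I(\bar X^n;M_A|L)=\sum_i\big[H(\bar X_i|J_i)-H(\bar X_i|W_i)\big],$$
and, by (5),
$$nR_C\ge H(Z^n|M_A,L)\ge\sum_iH(Z_i|W_i,Z^{i-1})=\sum_iH(Z_i|W_i).$$
For the last equality, note that $M_A$ is a function of $(\bar X^n,L)$, and that given $(\bar X^n,L)$ the $Z_i$ are independent with laws $p(z|\bar X_i)$. The same facts give $W_i-\bar X_i-Z_i$.

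Let $\tau$ be an independent uniform position. Generate $U_1$ from $X$ by applying to $\bar X$ the channel from $\bar X_\tau$ to $(\tau,W_\tau)$. The two inequalities become
$$R_A\ge I(X;U_1|J),\qquad R_C\ge H(Z|U_1,J).$$
The variable $U_1$ is admissible. In part (a) this follows from the independence of $I$. In part (b) it follows from (6), since each flat class is independent.

The same argument at B gives $U_2$. Since $\mathcal R^*(J)$ is closed and convex, the converse follows.

### C. Necessity of the conditions

Suppose that the relevant condition fails. By symmetry, assume that it fails for nonadjacent letters $x,x'$. We claim that there are $y,y'$ with
$$(x,y),(x',y')\in S,\qquad (x',y)\notin S,\qquad f(x,y)\ne f(x',y').\tag{7}$$

For $(\mathrm C_u)$, take the offending split pair. For $(\mathrm C_0)$, name the letters so that $N(x)\setminus N(x')\neq\emptyset$. If (7) had no solution, the row of $x'$ would be constant, and the row of $x$ would have the same value on $N(x)\setminus N(x')$. By nonadjacency it would also have that value on $N(x)\cap N(x')$. The letters would then satisfy $(\mathrm C_0)$, a contradiction.

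Let $p_t$ be the mixture that gives weight $1-t$ to the uniform law on the two points in (7), and weight $t>0$ to the uniform law on $S$. Every triple in (2) satisfies
$$R_A+R_C\ge I(Z;U_1|J)+H(Z|U_1,J)=H(Z|J).$$
The right side tends to $1$ as $t\to0$, since in part (b) the two points lie in one component. It therefore suffices to find codes with $R_A+R_C\to0$.

Node A lists the positions and letters where $x_i\notin\{x,x'\}$, and B sends $y^n$. Call a position *ordinary* if $x_i\in\{x,x'\}$ and $y_i\in\{y,y'\}$. The relay broadcasts A's list, together with the pairs $(i,y_i)$ for all positions that are not ordinary. Each position has probability at most $t$ of not being ordinary, so the rates used by A and C tend to zero with $t$.

Node B can decode because $x$ and $x'$ are nonadjacent. Node A still needs $y_i$ at the ordinary positions.

In part (a) we also have $(x,y')\notin S$. Thus $x_i$ determines $y_i$ at each ordinary position in the support, and the code is complete.

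In part (b), A also sends the number of occurrences of $x$. An ordinary position with $y_i=y$ must have $x_i=x$. So the relay can compute
$$d=\#\{i:x_i=x,\ y_i\ne y\},\qquad \mathbb E d\le tn.$$
On the ordinary positions, the words $(\mathbf 1\{x_i=x\})$ and $(\mathbf 1\{y_i=y\})$ differ in at most $d$ places.

As in interactive communication [17], we finish by coloring. Greedy coloring with at most $2^{nh(\min\{2d/n,1/2\})}$ colors gives different colors to distinct binary words within distance $2d$. The relay sends $d$ and the color of the second word, from which A recovers that word. By concavity, the added rate is at most $h(\min\{2t,1/2\})+o(1)$. This completes the proof of Theorem 1. ∎

### D. Proof of Corollary 1

Under full support both conditions hold and $K$ is constant, which gives (a).

If the sets $N(x)$ are nested, there are no split pairs. Otherwise there are $(x,y),(x',y')\in S$ with $(x,y'),(x',y)\notin S$, and the indicator of $(x,y)$ violates $(\mathrm C_u)$. This gives (b).

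If every component is complete bipartite, $(\mathrm C_0)$ is immediate. Otherwise some component contains $x,x'$ and $y\in N(x)\setminus N(x')$, and the function $\mathbf 1\{Y=y\}$ violates $(\mathrm C_0)$. This gives (c). ∎

## V. $\epsilon$-error computation: Proofs of Theorems 2 and 3

### A. Proof of Theorem 2

We use the strong data processing inequality [15], [16]. If the support of a finite pair $(V,Y)$ is connected, there is $\eta<1$ such that, for every $n$ and every Markov chain $U-V^n-Y^n$,
$$I(U;Y^n)\le\eta\, I(U;V^n).$$
The pair $(V,Y)$ in (3) has connected support.

*Converse.* The first two inequalities of (4) are in (1). For the third, take codes with vanishing error and rates at most $(h(\sigma),R_B,R_C)+o(1)$. Put $M=(M_A,M_C)$ and $c=H(M|Q^n)$.

**Step 1: A's message says almost nothing beyond $Q^n$.** Node B can recover $Q^n$ from $(M_A,Y^n)$. By Fano's inequality, $I(M_A;Q^n|Y^n)\ge nh(\sigma)-o(n)$. Hence $H(M_A|Q^n,Y^n)=o(n)$.

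Applying strong data processing for each value of $Q^n$ gives $I(M_A;Y^n|Q^n)\le\eta H(M_A|Q^n)$. Therefore
$$(1-\eta)H(M_A|Q^n)\le H(M_A|Q^n,Y^n)=o(n).\tag{8}$$
In particular, $c\le nR_C+o(n)$.

**Step 2: B's message protects all of $Y^n$ against erasures.** Node A can recover $Z^n$ from $(M_B,X^n)$, and $Q^n$ is independent of $(Y^n,V^n)$. So
$$o(n)=H(Z^n|M_B,X^n)\ge\sum_iH(Z_i|Y^{i-1},M_B,V^n,Q^n)=\sigma H(Y^n|M_B,V^n).$$
The pairs $(Y^n,V^n)$ and $(Y^n,Z^n)$ have the same law. Thus $H(Y^n|M_B,Z^n)=o(n)$ as well. Since $Z^n$ determines $Q^n$, (8) gives
$$
\begin{aligned}
H(Y^n|M,Z^n)&\le H(M_B|M,Q^n)+o(n)\\
&=H(M_A,M_B|Q^n)-c+o(n)\le nR_B-c+o(n).
\end{aligned}\tag{9}
$$

**Step 3: the relay cannot target the bits that A lacks.** Put $F_i=(M,Z^n,Y^{i-1})$. By Fano's inequality and the chain rule,
$$H(Y^n|M,X^n)\le\sum_iH(Y_i|F_i,V_i)+o(n)=\bar\sigma\sum_iH(Y_i|F_i,D_i=0)+o(n).$$
The $D_i$ are independent of one another and of $(Y^n,Q^n)$. Also, $M$ is a function of $(M_A,Y^n)$. Hence
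$$\sum_iI(D_i;F_i,Y_i)\le I(D^n;M|Y^n,Q^n)\le H(M_A|Y^n,Q^n)=o(n).$$

By Pinsker's inequality, conditioning on $D_i=0$ changes the law of $(F_i,Y_i)$ by a total variation distance $\nu_i$ whose average tends to zero. It therefore changes the conditional entropy of the bit $Y_i$ by at most $\nu_i+h(\nu_i)$. To see this, write the two laws as mixtures with a common part of weight $1-\nu_i$. We conclude that
$$H(Y^n|M,X^n)\le\bar\sigma H(Y^n|M,Z^n)+o(n).\tag{10}$$

Combining (9) and (10),
$$c\ge I(M;Y^n|X^n)=n\bar\sigma-H(Y^n|M,X^n)\ge n\bar\sigma-\bar\sigma(nR_B-c)-o(n).$$
Thus $\sigma c+n\bar\sigma R_B\ge n\bar\sigma-o(n)$. With $c\le nR_C+o(n)$, this proves (4).

*Achievability.* Assume (4). Put $t=\min\{R_C,\bar\sigma\}$ and $d=1-t/\bar\sigma$. Then $d+t\le R_B$. Also $d<\bar\sigma$, since $t>\sigma\bar\sigma$. Fix $\delta>0$ and put $m=\lceil n(t+\delta)\rceil$.

Node A sends $Q^n$ at rate $h(\sigma)+\delta$. Node B sends $\mathsf HY^n$, where $\mathsf H$ is a uniformly random binary matrix with $m+\lfloor dn\rfloor$ rows.

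The relay selects the first $\lfloor dn\rfloor$ positions with $Q_i=0$, which exist with high probability. It chooses a matrix $\mathsf P$ with $m$ independent rows that annihilates the corresponding columns of $\mathsf H$ and depends only on those columns. It pads $\mathsf{PH}Y^n$ with zeros to $\lceil n(R_C+\delta)\rceil$ bits and adds a mask $\mu(Q^n)$, where $\mu$ is a uniformly random function. It broadcasts the result.

Node A removes the mask. The unselected columns of $\mathsf{PH}$ are independent and uniform. With high probability, at most $n(t+\delta/2)$ unselected bits are unknown to A, so it can solve for them. They include all the requested bits that it lacks.

Node B computes the relay's message for each typical candidate $q^n$. There are at most $2^{n(h(\sigma)+\delta/2)}$ candidates, and each wrong one matches with probability at most $2^{-n(R_C+\delta)}$. Thus B recovers $Q^n$, and hence $Z^n$, with high probability. Fixing a good pair $(\mathsf H,\mu)$ and letting $\delta\to0$ completes the proof. ∎

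### B. Proof of Theorem 3

Fix $\rho>0$. A *batch* consists of $\ell=\lceil2^{r\rho}\rceil$ blocks of length $r$, so it has $s=\ell r$ symbols. For a per-letter variable $V$, let $[V]$ be the multiset of its $\ell$ blocks. Thus $[V,W]$ records both multisets and the pairing between them. All asymptotics are as $r\to\infty$.

**Lemma 4.** For any finite i.i.d. pair $(V,W)$:

1. $H([V,W]\mid[V])\le sH(W|V)$.
2. If $\rho\le H(V)$, then $H([V])\le s(H(V)-\rho)+o(s)$.
3. $H([V,W]\mid[V],[W])\le s\max\{\rho-I(V;W),0\}+o(s)$.

*Proof.* For 1, sort the $V$-blocks and list their partners in that order, breaking ties by position. Given $[V]$, this list has entropy $sH(W|V)$, and it determines $[V,W]$.

For 2, the expected number of atypical blocks is $o(\ell)$, and they can be listed at cost $o(s)$. There are at most $a=\lceil2^{r(H(V)+\delta)}\rceil$ typical words. The number of multisets of at most $\ell$ such words is at most
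$$\binom{a+\ell}{\ell}\le\Big(\frac{e(a+\ell)}{\ell}\Big)^{\ell}\le2^{s(H(V)+\delta-\rho)+O(\ell)}.$$

For 3, list for each $V$-block the $W$-blocks jointly typical with it. By the joint typicality lemma and Markov's inequality, with probability $1-o(1)$ this list contains the true partner and has size at most $1+r\ell\,2^{-r(I(V;W)-\delta)}$. In that case specify the partner's place in the list. Otherwise describe the partner using $O(r)$ bits. In 2 and 3, let $\delta\to0$. ∎

By symmetry, assume $\theta=I(Y;Z)$, so that $R_C^*=H(Z|X)$. If the minimum in the theorem is zero, Slepian–Wolf coding on both hops suffices. Otherwise, since the regions are closed, it is enough to achieve $\mathcal D(\rho)$ for positive $\rho$ strictly below that minimum.

We code over $r$ independent batches. Each batch variable has an alphabet of size $2^{O(s)}$, so its conditional self-informations have variance $O(s^2)$. By Chebyshev's inequality, their sums over the batches lie within $\delta rs$ of their means with probability $1-o(1)$. The Slepian–Wolf random binning argument therefore applies to these variables, although their distribution varies with $r$.

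*Uplink.* Nodes A and B bin $[X]$ and $[Y]$. Since $\rho\le\theta\le H(Y)$, Lemma 4 gives
$$H([X]\mid[Y])\le sH(X|Y),\qquad H([Y]\mid[X])\le sH(Y|X),$$
$$H([X],[Y])\le s(H(X,Y)-\rho)+o(s).$$
At rates slightly above those in $\mathcal D(\rho)$, the relay therefore recovers both multisets in every batch with high probability.

*Alignment at the relay.* In part (a), the relay pairs the two multisets by maximum likelihood. We use the bound of [12]. By the Bhattacharyya bound, a permutation moving $j$ blocks has likelihood at least that of the true pairing with probability at most
$$\prod_{\text{nontrivial cycles }\gamma}\Big(\operatorname{tr}\big((\Lambda\Lambda^{\mathsf T})^{|\gamma|}\big)\Big)^r\le2^{-rj\rho_0}.$$
So the probability of an error or a tie in any batch is at most
$$r\sum_{j\ge2}(\ell\,2^{-r\rho_0})^j\to0.$$
When there is no error or tie, the $X$-blocks in each batch are distinct, and so are the $Y$-blocks.

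In part (b), the relay uses typicality matching, as in [13]. It pairs two blocks when each is the only jointly typical partner of the other, counting multiplicities, and pairs the rest by a fixed rule. Since $\rho<I(X;Y)$, each true pair is found by the first rule with probability $1-o(1)$.

In both cases, the relay evaluates $f$ on its pairs and obtains estimates of $[Z]$, $[X,Z]$ and $[Y,Z]$. Each estimate differs from the true multiset in an expected $o(\ell)$ elements, and listing these costs $o(s)$ bits. Replacing true multisets by their estimates therefore changes the entropies below by only $o(s)$.

*Downlink.* The relay sends three bin indices. The first lets both nodes decode the estimate of $[Z]$. The second lets A decode the estimate of $[X,Z]$, and the third lets B decode the estimate of $[Y,Z]$. Up to $o(s)$ and an arbitrarily small rate margin, the cost per batch is
$$\max\{H([Z]\mid[X]),\,H([Z]\mid[Y])\}+a_X+a_Y,\tag{11}$$
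where
$$a_X=H([X,Z]\mid[X],[Z]),\qquad a_Y=H([Y,Z]\mid[Y],[Z]).$$

Since $\rho\le I(Y;Z)$, Lemma 4 gives $a_Y=o(s)$ and
$$a_X\le s\big(I(Y;Z)-I(X;Z)\big)+o(s)=s\big(H(Z|X)-H(Z|Y)\big)+o(s).$$
Consequently,
$$H([Z]\mid[X])+a_X=H([X,Z]\mid[X])\le sH(Z|X),$$
$$H([Z]\mid[Y])+a_X\le sH(Z|Y)+a_X\le sH(Z|X)+o(s).$$
Thus (11) is at most $sR_C^*+o(s)$.

*Decoding.* Each node looks up its own blocks in the multiset of pairs it has decoded, and outputs the attached function values in its original order. In part (a), all outputs are correct with probability $1-o(1)$. In part (b), the expected fraction of wrong outputs is $o(1)$.

Finally, (1) remains necessary under vanishing symbol error. The bound on $R_C$ follows by applying Fano's inequality to each symbol. The uplink bounds follow from [3], where the rate-distortion function for computing $f$ with decoder side information is shown to tend to the conditional graph entropy at zero Hamming distortion. When both graphs are complete, (1) is exactly $\mathcal D(I(X;Y))$. This proves the last assertion of part (b). ∎

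## VI. Conclusion

Under full support, the zero-error rate region of the bidirectional relay network has the single-letter form (2) for every function. Conditions $(\mathrm C_u)$ and $(\mathrm C_0)$ mark exactly how far this formula extends. They do not rule out a different formula for other supports. With restricted inputs, a general formula would also give one for complementary graph entropy, which is the least possible $R_A$ when the nodes exchange their sources [4], [5].

For $\epsilon$-error, neither the inner bound nor the outer bound of [1] is tight in general. Whether Theorem 3(b) also holds with vanishing block error remains open.

## References

[1] J. Ravi and B. K. Dey, "Function computation through a bidirectional relay," arXiv:1609.07923.

[2] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[3] A. Orlitsky and J. R. Roche, "Coding for computing," *IEEE Trans. Inf. Theory*, 2001.

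[4] N. Alon and A. Orlitsky, "Source coding and graph entropies," *IEEE Trans. Inf. Theory*, 1996.

[5] P. Koulgi, E. Tuncel, S. L. Regunathan and K. Rose, "On zero-error source coding with decoder side information," *IEEE Trans. Inf. Theory*, 2003.

[6] O. Shayevitz, "Distributed computing and the graph entropy region," *IEEE Trans. Inf. Theory*, 2014.

[7] N. Charpenay, M. Le Treust and A. Roumy, "Optimal zero-error coding for computing under pairwise shared side information," arXiv:2211.03649.

[8] A. D. Wyner, "On source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, 1975.

[9] R. Ahlswede and J. Körner, "Source coding with side information and a converse for degraded broadcast channels," *IEEE Trans. Inf. Theory*, 1975.

[10] P. Cuff, H.-I. Su and A. El Gamal, "Cascade multiterminal source coding," arXiv:0905.1883.

[11] L. R. Varshney and V. K. Goyal, "Toward a source coding theory for sets," *Proc. Data Compression Conf.*, 2006.

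[12] D. Cullina, P. Mittal and N. Kiyavash, "Fundamental limits of database alignment," arXiv:1805.03829.

[13] F. Shirani, S. Garg and E. Erkip, "A concentration of measure approach to database de-anonymization," *Proc. IEEE ISIT*, 2019.

[14] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[15] R. Ahlswede and P. Gács, "Spreading of sets in product spaces and hypercontraction of the Markov operator," *Ann. Probab.*, 1976.

[16] V. Anantharam, A. Gohari, S. Kamath and C. Nair, "On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover," arXiv:1304.6133.

[17] A. Orlitsky, "Worst-case interactive communication I: Two messages are almost optimal," *IEEE Trans. Inf. Theory*, 1990.
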